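\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cha}{\mathrm{char}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lra}{\longrightarrow}

\title[MMM-classes for block bundles]{An elementary construction of Miller--Morita--Mumford classes for block bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

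\begin{document}

\begin{abstract}
Ebert and Randal-Williams showed that the generalised Miller--Morita--Mumford classes extend from smooth fibre bundles to smooth block bundles. We give a short proof which works one block at a time, using vector bundles, singular chains and Poincar\'e duality for the fibre. The block bundle is neither embedded nor replaced by a fibration, and no Becker--Gottlieb transfer or classifying space is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented smooth $d$-manifold $M$ and a field $\bF$, in which all chains and cohomology groups will have coefficients. A fibre bundle $\pi : E \to B$ with fibre $M$ and structure group $\Diff^+(M)$ comes with the oriented bundle $T_vE$ of vectors tangent to the fibres, and with a fibre integration map $\pi_! : H^{*+d}(E) \to H^*(B)$. Put
$$R_d := \begin{cases}
\bF[w_1,w_2,\ldots] & \text{if } \cha(\bF)=2,\\
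\bF[p_1,p_2,\ldots] & \text{if } \cha(\bF)\neq 2 \text{ and $d$ is odd},\\
\bF[e,p_1,p_2,\ldots] & \text{if } \cha(\bF)\neq 2 \text{ and $d$ is even},
\end{cases}$$
and read the variables as Stiefel--Whitney, Pontrjagin and Euler classes. The generalised Miller--Morita--Mumford class, or MMM-class, of a monomial $c \in R_d$ is
$$\kappa_c(\pi) := \pi_!(c(T_vE)) \in H^{|c|-d}(B).$$

This note gives an elementary proof of the main theorem of Ebert and Randal-Williams \cite[Theorem A]{ERW}. Its terms are explained in Section \ref{sec:block}.

\begin{MainThm}\label{thm:A}
Let $c \in R_d$ be a monomial. One can assign to every oriented smooth block bundle $\pi : E \to |K|$ with $d$-dimensional fibre, over any simplicial complex $K$, a class $\tilde\kappa_c(\pi) \in H^{|c|-d}(|K|)$ in such a way that
\begin{enumerate}[(i)]
\item $\tilde\kappa_c(f^*\pi) = f^*\tilde\kappa_c(\pi)$ for every simplicial map $f : L \to K$;
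\item $\tilde\kappa_c(\pi) = \kappa_c(\pi)$ whenever $\pi$ arises from a smooth fibre bundle.
\end{enumerate}
\end{MainThm}

In \cite{ERW} the exponent of $e$ is at most one; higher powers were added in \cite{RW}. For completeness we also prove the companion result \cite[Theorem B]{ERW}, from the same classical facts about microbundles as are used there.

\begin{MainThm}\label{thm:B}
Suppose that $\cha(\bF)$ is $0$ or $2$, let $c \in R_d$ be a monomial, and allow $M$ to be a topological manifold. One can assign to every $M$-bundle $\pi : E \to B$ with structure group $\Homeo^+(M)$ a class $\kappa_c^{TOP}(\pi) \in H^{|c|-d}(B)$, which is natural for continuous maps of the base, and equals $\kappa_c(\pi)$ if $M$ is smooth and the structure group is reduced to $\Diff^+(M)$.
\end{MainThm}

The proof of Theorem \ref{thm:A} in \cite{ERW} identifies the homotopy fibre of $\pi$ using theorems of McCord and Dold--Thom. It then replaces $\pi$ by a Hurewicz fibration with fibres of CW type, so as to apply the transfer theorem of Casson and Gottlieb \cite{CG}. A stable vertical tangent bundle is obtained from a specially adapted embedding of $E$, and infinite complexes are reached through the classification of block bundles. Later treatments trade the transfer for an Euler class of the associated fibration. Randal-Williams \cite[\S 2]{RW} constructs it by thickening the base to a manifold and using Gottlieb's theorem on fibrations of Poincar\'e spaces. Hebestreit, Land, L\"uck and Randal-Williams \cite[\S 3]{HLLRW} use parametrised spectra, and Prigge \cite[\S 4]{Pr} gives a rational description by Sullivan models. These papers contain further results and applications, which we do not revisit.

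The proof below uses none of these tools. A mapping cylinder shows that naturality need only be checked for subcomplexes of finite complexes, where it is automatic because all our choices restrict. The tangent bundles of the blocks are glued directly, along inward-pointing vector fields. Fibre integration is evaluation on fundamental chains of the blocks. Finally, for $d$ even, the degree $d$ cohomology classes of the union of the squares of the blocks correspond to homotopy classes of block-preserving chain endomorphisms of $E$. The Euler class is the class corresponding to the identity, restricted to the diagonal. As we never extend a diffeomorphism, we also need no collars; see \cite[\S 2.2]{HLLRW} for why the argument of \cite[Proposition 2.8]{ERW} needs them.

\subsection{Attribution}

The description of the Euler class by the diagonal is classical \cite[\S 11]{MS}, and its fibrewise use is due to \cite{CG,RW,HLLRW}. In particular, Lemma \ref{lem:duality} is an analogue, on the singular chains of the blocks, of the fibrewise Poincar\'e duality of \cite[\S 3]{HLLRW}, which is the closest earlier work. Fundamental chains of blocks are familiar from mock bundles \cite{BRS}, and block-preserving chain maps from \cite{RaW}. Splitting off a normal line along each face, by means of collars, underlies the block derivative \cite{BM,Kr}. The passage to finite subcomplexes is applied to the classifying space in \cite[Theorem 3.4]{ERW}. The three lemmas of Section \ref{sec:block} are standard arguments, and Lemma \ref{lem:models} is the method of acyclic models \cite{EM}.

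\section{Block bundles}\label{sec:block}

We follow the definitions of \cite[\S 2]{ERW}. Simplices are closed, and are identified with their vertex sets when convenient.

\begin{definition}
Let $\pi : E \to |K|$ be continuous, and call $E_\sigma := \pi^{-1}(\sigma)$ the \emph{block} over the simplex $\sigma$. A \emph{chart} is a homeomorphism $E_\sigma \to \sigma \times M$ taking $E_\tau$ onto $\tau \times M$ for every face $\tau$. A \emph{smooth block bundle} is such a map $\pi$ with a maximal atlas of charts, including one over each simplex, whose transition maps are diffeomorphisms. For an \emph{oriented} block bundle they must preserve orientation. It \emph{arises from a smooth fibre bundle} if $\pi$ is such a bundle and the atlas contains a trivialisation of it over each simplex.
\end{definition}

Thus each block is a compact smooth manifold with corners, and the inclusions $E_\tau \subset E_\sigma$ are homotopy equivalences. In the oriented case, the fundamental class of $M$ gives classes $\mu_\sigma \in H_d(E_\sigma)$ which these inclusions preserve.

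The pull-back along a simplicial map $f : L \to K$ has total space $E \times_{|K|} |L|$. A chart $(t,m)$ over $f(\tau)$ gives the chart $(x,s) \mapsto (s',m(x))$ over $\tau$. Here $s'$ is the point with $f(s')=t(x)$ obtained by multiplying each barycentric coordinate $s_b$ by a positive factor depending only on $f(b)$. A change of chart multiplies $s'_b$ by a ratio $\hat t_{f(b)}/t_{f(b)}$ of two defining functions of the same face, which is smooth. We shall use only that pull-back commutes with restriction to subcomplexes, and that $\id^*\pi=\pi$.

\begin{lemma}\label{lem:reduction}
Suppose that classes $k(\pi) \in H^n(|K|)$ are given for oriented block bundles over finite complexes, compatibly with isomorphisms and with restriction to subcomplexes. Then $k$ extends uniquely to all complexes so as to be natural for all simplicial maps.
\end{lemma}

\begin{proof}
Homology is the colimit of the homology of the finite subcomplexes, and $\bF$ is a field, so
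\begin{equation}\label{eq:lim}
H^n(|K|) = \lim_{K' \subset K \text{ finite}} H^n(|K'|).
\end{equation}
This defines the extension, and reduces naturality to the case of a map $f : L \to K$ of finite complexes.

Let $Z \supset L \sqcup K$ be the complex whose simplices are the sets $\tau \sqcup \sigma$, where $\tau$ and $\sigma$ are simplices of $L$ and $K$ (one may be empty) and $f(\tau) \cup \sigma$ is a simplex of $K$. Then $f$ extends to a simplicial retraction $r : Z \to K$. If $\rho$ is a simplex of $Z$ then so is $\rho \cup r(\rho)$, so straight lines deform $|Z|$ onto $|K|$. The classes $k(r^*\pi)$ and $r^*k(\pi)$ both restrict to $k(\pi)$ on $K$, and are therefore equal. Restricting them to $L$ gives $k(f^*\pi)=f^*k(\pi)$.
\end{proof}

The next lemma supplies all the chains we need. We write $\alpha_i$ for the $i$th face of a simplex $\alpha$.

\begin{lemma}\label{lem:models}
To each simplex $\alpha$ of a semi-simplicial set let there be assigned a chain complex $A_\alpha$, with chain maps $A_{\alpha_i} \to A_\alpha$ satisfying the face identities. (We omit these maps from the notation.) Suppose that $H_j(A_\alpha)=0$ for $j>m$, and that classes $\mu_\alpha \in H_m(A_\alpha)$ are given which these maps preserve. Then there is a \emph{fundamental system}: a family of chains $z_\alpha \in A_\alpha$ of degree $m+\dim\alpha$, such that $z_\alpha$ is a cycle representing $\mu_\alpha$ if $\alpha$ is a vertex, and otherwise
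$$\partial z_\alpha = \textstyle\sum_i (-1)^i z_{\alpha_i}.$$
For any two fundamental systems there are chains $h_\alpha \in A_\alpha$ with
$$z_\alpha - z'_\alpha = \partial h_\alpha + \textstyle\sum_i (-1)^i h_{\alpha_i}.$$
\end{lemma}

\begin{proof}
Induct on $k=\dim\alpha$. For $k \geq 1$ the chain $\sum (-1)^i z_{\alpha_i}$ is a cycle. It bounds, because its class is $\mu_\alpha-\mu_\alpha$ if $k=1$ and its degree exceeds $m$ if $k>1$. Likewise $z_\alpha-z'_\alpha-\sum(-1)^i h_{\alpha_i}$ is a cycle, whose class is $\mu_\alpha-\mu_\alpha$ if $k=0$ and whose degree exceeds $m$ if $k>0$.
\end{proof}

Now let $K$ be finite. Call a contravariant functor $F$ from subcomplexes of $K$ to cochain complexes \emph{local} if $F(\emptyset)=0$ and all the Mayer--Vietoris sequences
$$0 \lra F(K_0 \cup K_1) \lra F(K_0) \oplus F(K_1) \lra F(K_0 \cap K_1) \lra 0$$
are exact.

\begin{lemma}\label{lem:MV}
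If a natural map between local functors is a quasi-isomorphism on every simplex, then it is one on $K$.
\end{lemma}

\begin{proof}
A nonempty finite complex is either a simplex or the union of two proper subcomplexes. Apply the five lemma and induction on the number of simplices.
\end{proof}

Suppose that a space $X$ has subspaces $X_\sigma$, indexed by the simplices of $K$, with $X_\sigma \cap X_\tau = X_{\sigma\cap\tau}$ and $X_\emptyset=\emptyset$. Inside its singular chain complex we put
$$S_*(X) := \textstyle\sum_\sigma C_*(X_\sigma).$$
Write $S^*(X)$ for the dual complex and $H^*_K(X)$ for its cohomology. Cup and cap products are given by the usual formulas, and there is a ring homomorphism $H^*(X) \to H^*_K(X)$, which we suppress. We shall not need it to be an isomorphism. For each singular simplex $\alpha$ of $S_*(X)$ there is a smallest $\sigma=\sigma(\alpha)$ such that $\alpha$ lies in $X_\sigma$. As a cochain is an arbitrary function on these singular simplices, letting $\sigma$ range over a subcomplex makes $S^*(X)$ into a local functor.

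\section{Block bundles carry MMM-classes}

Throughout this section $\pi : E \to |K|$ is an oriented block bundle over a finite complex. We shall construct
\begin{enumerate}[(i)]
\item an integration map $\pi_! : H^{*+d}_K(E) \to H^*(|K|)$;
\item a stable isomorphism class of vector bundles $W \to E$;
\item for $d$ even, an Euler class $e(\pi) \in H^d_K(E)$.
\end{enumerate}
Each will be \emph{canonical}, meaning independent of choices and compatible with restriction to subcomplexes. For a smooth fibre bundle they will give the usual $\pi_!$, the stable class of $T_vE$, and $e(T_vE)$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the monomial $c$ substitute $w_i(W)$ for $w_i$, $p_i(W)$ for $p_i$ and $e(\pi)$ for $e$, and let $\tilde\kappa_c(\pi)$ be the image of the result under $\pi_!$. This is well defined because Stiefel--Whitney and Pontrjagin classes are stable. It is compatible with restriction, and it is $\kappa_c(\pi)$ for a smooth fibre bundle. Lemma \ref{lem:reduction} extends it to all complexes and gives naturality. By \eqref{eq:lim}, the agreement with $\kappa_c$ persists over infinite complexes.
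\end{proof}

We carry out the three constructions in order.

\begin{proposition}\label{prop:integration}
There is a canonical map $\pi_! : H^{*+d}_K(E) \to H^*(|K|)$ which, for a smooth fibre bundle, induces the usual fibre integration on $H^{*+d}(E)$.
\end{proposition}

\begin{proof}
Order the vertices of $K$ and apply Lemma \ref{lem:models} to the complexes $C_*(E_\sigma)$ and the classes $\mu_\sigma$. A fundamental system is the same as a chain map $g$ from the oriented simplicial chains of $K$ to $S_{*+d}(E)$ which takes each $\sigma$ into $C_*(E_\sigma)$, and each vertex to a fundamental cycle of its block. This description does not involve the order. The map $g$ is unique up to chain homotopy and restricts to subcomplexes, so $\pi_! := g^*$ is canonical.

For a fibre bundle, the usual definition \cite[\S 8]{BH} amounts to the following. Represent a class of degree $n+d$ by a cocycle $x$ vanishing over the $(n-1)$-skeleton. Its integral is represented by $\sigma \mapsto x(\sigma \times \zeta)$, where $\zeta$ is a fundamental cycle of $M$ and the product is formed in a trivialisation over $\sigma$. (We put the base first. The opposite convention multiplies both maps by $(-1)^{nd}$.) The chains $\tau \times \zeta$, for $\tau \subset \sigma$, are a fundamental system over $\sigma$. By Lemma \ref{lem:models}, $g(\sigma)-\sigma\times\zeta$ is thus the sum of a boundary and a chain over $\partial\sigma$. Hence $x(g(\sigma))=x(\sigma\times\zeta)$.
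\end{proof}

\begin{proposition}\label{prop:tangent}
There is a canonical stable isomorphism class of vector bundles $W \to E$ which, for a smooth fibre bundle, is that of $T_vE$.
\end{proposition}

\begin{proof}
Let $V$ be the vertex set of $K$. If $a \in V$ and $\tau$ lies in the link of $a$, then $E_\tau$ is a codimension one face of $E_{\tau\cup a}$. Call a continuous section $\xi$ of $TE_{\tau\cup a}|_{E_\tau}$ \emph{inward} if $dt_a(\xi)>0$, where $t_a$ is the barycentric coordinate of $a$ in a chart. This condition does not depend on the chart.

For each $a$ choose inward sections $\xi_a$ along all these $E_\tau$, compatibly with restriction to the faces of $\tau$. This is possible by induction on $\dim\tau$. Indeed, a chart provides one inward section $\nu$ along $E_\tau$. Over $\pi^{-1}(\partial\tau)$ the section already chosen is $w+\exp(\lambda)\nu$, with $w$ a section of $TE_\tau$ and $\lambda$ a real function, and Tietze's theorem extends $w$ and $\lambda$ to $E_\tau$.

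Put $W_\sigma := TE_\sigma \oplus \bR^{V\setminus\sigma}$. For $\tau\subset\sigma$ define
$$\varphi_{\sigma\tau} : W_\tau \lra W_\sigma|_{E_\tau}$$
to be the inclusion on $TE_\tau$, and to send the basis vector $a \in V \setminus \tau$ to $\xi_a$ if $a\in\sigma$ and to itself otherwise. In $TE_\sigma|_{E_\tau}$, the subbundle $TE_\tau$ is the common kernel of the $dt_b$ with $b \in\sigma\setminus\tau$. The matrix $(dt_b(\xi_a))_{a,b\in\sigma\setminus\tau}$ is diagonal with positive diagonal entries, since $\xi_a$ is tangent to $E_{\tau\cup a}$. So $\varphi_{\sigma\tau}$ is an isomorphism. By its definition $\varphi_{\sigma\tau}\varphi_{\tau\rho}=\varphi_{\sigma\rho}$. Attaching the blocks in order of dimension and clutching along the closed sets $\pi^{-1}(\partial\sigma)$, as in \cite[\S 1.4]{At}, we obtain a vector bundle $W \to E$.

Linear interpolation between two choices of the $\xi_a$ gives a bundle over $E\times[0,1]$, so the isomorphism class of $W$ is independent of the choice. Over a subcomplex with vertex set $V'$, the bundle $W$ is the sum of $\bR^{V\setminus V'}$ and the bundle constructed for that subcomplex. So its stable class is canonical.

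Finally, let $\pi$ be a smooth fibre bundle, and regard $|K|$ as a subset of $\bR^V$. The same induction lets us require $d\pi(\xi_a(x))=a-\pi(x)$: a trivialisation provides one such section along $E_\tau$, and the others differ from it by sections of $T_vE$. Define $W_\sigma \to \bR^V$ at $x \in E_\sigma$ to be $d\pi$ on $TE_\sigma$, and to send each basis vector $a$ to $a-\pi(x)$. These maps commute with the $\varphi_{\sigma\tau}$. They have kernel $T_vE$, and their image is the fixed hyperplane of vectors with coordinate sum zero. Thus $W \cong T_vE\oplus\bR^{|V|-1}$.
\end{proof}

This proves Theorem \ref{thm:A} for monomials not involving $e$. For the rest of the section $d$ is even. Put
$$P_\sigma := E_\sigma\times E_\sigma, \qquad P := \textstyle\bigcup_\sigma P_\sigma \subset E\times E.$$
Apply Lemma \ref{lem:models} to the singular simplices $\alpha : \Delta^k \to E$ of $S_*(E)$, with
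\begin{equation}\label{eq:models}
A_\alpha := C_*(\Delta^k\times E_{\sigma(\alpha)}), \qquad \mu_\alpha := \mu_{\sigma(\alpha)}.
\end{equation}
A fundamental system gives a chain map
$$z : S_*(E)\lra S_{*+d}(P), \qquad z(\alpha) := (\alpha\times\id)_*z_\alpha.$$
Say that a linear map between such complexes is \emph{carried} if it takes chains in the subspace indexed by $\sigma$ to chains in the subspace indexed by $\sigma$, for every $\sigma$. Then $z$ is carried, and by the lemma it is well defined up to a carried chain homotopy.

Let $\End^l$ be the space of carried linear maps $\psi : S_*(E)\to S_{*+d-l}(E)$, and make $\End^*$ a cochain complex by $\delta\psi := \psi\partial-(-1)^l\partial\psi$. As $d$ is even, $H^d(\End^*)$ consists of the carried chain endomorphisms of $S_*(E)$ modulo carried chain homotopy. Define
$$\Phi : S^*(P)\lra\End^*, \qquad \Phi(u)(x) := (\pr_2)_*(z(x)\frown u).$$
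For a cochain $u$ of degree $l$ we have, in the conventions of \cite[\S 3.3]{Ha},
\begin{equation}\label{eq:cap}
\partial(y\frown u)=(-1)^l(\partial y\frown u-y\frown\delta u).
\end{equation}
It follows that $\Phi$ is a cochain map, and that a carried homotopy of $z$ does not change its effect on cohomology.

\begin{lemma}\label{lem:duality}
The map $\Phi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
An element of $\End^l$ is an arbitrary choice, for each $\alpha$, of a chain of the right degree in $E_{\sigma(\alpha)}$. Hence $\End^*$ is a local functor, as is $S^*(P)$, and $\Phi$ commutes with restriction. By Lemma \ref{lem:MV} we may assume that $K$ is a simplex $\sigma$. Then $E=E_\sigma\simeq M$ and $S^*(P)=C^*(E\times E)$.

In this case the inclusion of $\End^*$ into the complex $\Hom(C_*(E),C_*(E))$ of all linear maps is a quasi-isomorphism. To see this, filter both by the subcomplexes of maps which vanish on every $\alpha$ with $\dim\sigma(\alpha)<j$. The filtrations are finite. On their $j$th quotients the inclusion is the product, over the $j$-dimensional faces $\tau$, of the maps
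$$\Hom(Q_\tau,C_*(E_\tau))\lra\Hom(Q_\tau,C_*(E)), \qquad Q_\tau := C_*(E_\tau)\big/\textstyle\sum_{\rho\subsetneq\tau}C_*(E_\rho).$$
These are chain homotopy equivalences, because $E_\tau\subset E$ is a homotopy equivalence. So $H^*(\End^*)=\Hom(H_*(E),H_*(E))$.

Let $\zeta$ be a cycle representing $\mu_\sigma$. The chains $z_\alpha$ and the chains $\id_{\Delta^k}\times\zeta$ are both fundamental systems for the larger complexes $C_*(\Delta^k\times E)$. By Lemma \ref{lem:models}, $z$ therefore induces $x\mapsto x\times\mu_\sigma$ on homology. Thus $\Phi$ induces
$$H^*(E\times E)\lra\Hom(H_*(E),H_*(E)), \qquad u_1\times u_2\longmapsto\big(x\mapsto\pm\langle u_1,x\rangle\,\mu_\sigma\frown u_2\big),$$
with a sign depending only on degrees. This is an isomorphism by the K\"unneth theorem and Poincar\'e duality for $M$.
\end{proof}

\begin{proposition}\label{prop:euler}
Let $U\in H^d_K(P)$ be the unique class with $\Phi(U)=[\id]$, and let $\diag : E\to P$ be the diagonal. Then $e(\pi) := \diag^*U$ is canonical, and for a smooth fibre bundle it equals $e(T_vE)$.
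\end{proposition}

\begin{proof}
On cohomology $\Phi$ is independent of choices and commutes with restriction to subcomplexes. The identity restricts to the identity, so $U$ and $e(\pi)$ are canonical.

Let $\pi$ be a smooth fibre bundle, and put $P' := E\times_{|K|}E\subset P$. The exponential map of a fibrewise Riemannian metric identifies an open neighbourhood $N \subset P'$ of the diagonal with $T_vE$, as bundles over $E$ via $\pr_1$. Let $O \subset P'$ be the complement of the diagonal. By excision, the Thom class of $T_vE$ is represented by a cocycle on $P'$ which vanishes on $O$. Its restriction to the diagonal represents $e(T_vE)$.

In a trivialisation, the inclusion $P'\cap P_\sigma\subset P_\sigma$ is the homotopy equivalence $\sigma\times M^2\subset\sigma^2\times M^2$. By Lemma \ref{lem:MV} the surjection $S^*(P)\to S^*(P')$ is a quasi-isomorphism, so it is surjective on cocycles. Extend the Thom cocycle to a cocycle $u\in S^d(P)$. It suffices to find a carried homotopy from $\Phi(u)$ to the identity, for then $U=[u]$.

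Let $N_\alpha,O_\alpha\subset\Delta^k\times E_{\sigma(\alpha)}$ be the preimages of $N$ and $O$ under $\alpha\times\id$. They form an open cover of the preimage of $P'$, which is a copy of $\Delta^k\times M$ included by a homotopy equivalence. By the theorem on small simplices \cite[Proposition 2.21]{Ha}, the subcomplexes $C_*(N_\alpha)+C_*(O_\alpha)$ have the same homology as the complexes \eqref{eq:models}. So we may choose the fundamental system $z_\alpha$ within them. Since $u$ vanishes on $O$, we then have
$$y_\alpha := z_\alpha\frown(\alpha\times\id)^*u\ \in\ C_k(N_\alpha).$$

The space $N_\alpha\cong\alpha^*T_vE$ is contractible, so Lemma \ref{lem:models} applies to the complexes $C_*(N_\alpha)$, with $m=0$ and the class of a point. The $y_\alpha$ are a fundamental system for them. Indeed, \eqref{eq:cap} gives $\partial y_\alpha=\sum(-1)^iy_{\alpha_i}$. If $k=0$, the augmentation of $y_\alpha$ is the value of the Thom class on the fundamental class of the fibre of $\pi$ through the point $\alpha$, which is $1$. The graphs $\gamma_\alpha : t\mapsto(t,\alpha(t))$ are a second fundamental system. Hence
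$$y_\alpha-\gamma_\alpha=\partial h_\alpha+\textstyle\sum_i(-1)^ih_{\alpha_i}$$
for some $h_\alpha\in C_*(N_\alpha)$. Projection to $E_{\sigma(\alpha)}$ takes $y_\alpha$ to $\Phi(u)(\alpha)$ and $\gamma_\alpha$ to $\alpha$, so it takes the $h_\alpha$ to the required carried homotopy.
\end{proof}

The proof of Theorem \ref{thm:A} is now complete.

\section{Topological bundles carry MMM-classes}

We use three classical facts about microbundles over finite polyhedra. Homotopic maps induce isomorphic microbundles \cite[\S 3]{Mi}. A microbundle of rank $d$ contains an $\bR^d$-bundle, unique up to isomorphism \cite{Ki}; so it has Stiefel--Whitney classes and, if oriented, an Euler class. The map $BO\to BTOP$ is a rational cohomology isomorphism \cite[Essay V, \S 5]{KS}; so it has rational Pontrjagin classes. All these classes are natural, and are the usual ones for vector bundles.

\begin{proof}[Proof of Theorem \ref{thm:B}]
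Let $\mathfrak t$ be the oriented microbundle $E\to E\times_BE\to E$ given by the diagonal and the first projection. Choose a simplicial complex $L$ and a weak equivalence $|L|\to E$. By \eqref{eq:lim}, evaluating $c$ on the pull-backs of $\mathfrak t$ to the finite subcomplexes of $L$ defines a class $c(\mathfrak t)\in H^*(|L|)\cong H^*(E)$. Any map $g$ from a finite polyhedron to $E$ factors up to homotopy through such a subcomplex, so $g^*c(\mathfrak t)=c(g^*\mathfrak t)$. By \eqref{eq:lim} again, this property characterises $c(\mathfrak t)$.

It follows that $c(\mathfrak t)$ is natural for pull-back of bundles. It also follows that $c(\mathfrak t)=c(T_vE)$ for a smooth bundle, since a fibrewise exponential map for $(\pi g)^*E$ identifies $g^*\mathfrak t$ with the microbundle underlying $g^*T_vE$. As fibre integration is natural, $\kappa_c^{TOP}(\pi) := \pi_!(c(\mathfrak t))$ has both properties claimed.
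\end{proof}

\end{document}
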